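# The bulk–boundary correspondence from Stokes' formula and one commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of the monograph of Prodan and Schulz-Baldes: the equality of bulk and boundary Chern numbers for complex topological insulators. It covers every dimension, both symmetry classes, strong and weak invariants, disorder, magnetic fields and general boundary conditions. Both classes follow from one identity for a path of involutions. The proof uses no K-theory, cyclic cohomology or index theory.

## 1. Introduction

The theorem in question is [PS, Theorem 5.5.3], restated below as Theorem 1. Its K-theoretic form [PS, Corollary 5.5.2] is recovered in Section 6.

### Previous proofs

Following Hatsugai's work [Ha], Kellendonk, Richter and Schulz-Baldes [KRS] proved a duality theorem for the Pimsner–Voiculescu extension. Prodan and Schulz-Baldes [PS] use it in all dimensions. Their proof constructs preimages under the index map, changes the $\mathbb Z$-action, and compares cocycles by a homotopy in a larger crossed product. For class A it also needs Bott periodicity and two suspension computations.

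The other general treatments I know also rest on K-theory. They use crossed products by $\mathbb R$ [KS, SS], Kasparov products [BKR] or coarse geometry [Ku]. The recent theorem of Martinian and Stoiber [MS] for curved boundaries uses KK-theory. Several of these works treat geometries or symmetries beyond those of [PS].

Direct analytic proofs with disorder are known for $d=2$ [EG, DZ] and $d=1$ [GS]. In arbitrary dimension, the simplest proof I know is that of Zhou and Wan [ZW]. They apply Stokes' formula to a form built from the inverse of the half-space Hamiltonian, write its derivative as a commutator, and use a Toeplitz trace formula. The inverse is singular at the boundary zero modes, which they cut out of the Brillouin zone. Their argument therefore needs periodicity and a nondegeneracy hypothesis on the zero modes, and it does not give Theorem 1. It reaches class A through a separate reduction to class AIII.

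### What is new

The proof is new; the theorem is not. I apply Stokes' formula to a path of involutions
$$S_t=Je^{itG},\qquad 0\le t\le\pi,$$
where $G$ is a smoothly flattened half-space Hamiltonian anticommuting with a constant matrix $J$. This path has no singularities. It starts at a constant and ends at the operator defining the boundary invariant. Its Chern form is a single commutator, and far from the boundary the path is a rotation in a plane. The bulk invariant then appears directly, multiplied by $\int_0^\pi\sin^{n+1}t\,dt$.

To my knowledge this is the first proof of the full theorem without K-theory. Compared with [ZW], it needs no momentum space, no analysis of zero modes, no nondegeneracy assumption and no separate argument for class A. The tools are the spectral theorem, Fourier series, dominated convergence and the Leibniz rule.

### Credit for the ingredients

Lemma 2 uses the standard polynomial approximation argument, as in [DMS]. Lemma 3 is a disorder-averaged version of the trace formula for Toeplitz commutators [HH] and of Melrose's trace-defect formula [Me]. Such defects are used to transport Chern characters in [LMP, MP] and, as described above, in [ZW]. Treating projections and unitaries alike as involutions, and rotating one involution into another, comes from van Daele [vD] and Kellendonk [Ke]. Everything needed is proved below.

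## 2. Setting and statement

### Operators

Let $\mathbb Z^d$ act on a probability space $\Omega$, preserving the measure, and write $\mathbb E$ for expectation. We consider measurable families $A=(A_\omega)$ of operators on $\ell^2(\mathbb Z^d;\mathbb C^N)$, with $N\times N$ matrix elements $A(x,y)$. The fibre dimension $N$ is arbitrary. Let $\Pi$ project onto the half-space $x_d\ge0$.

A family is *covariant under* $z\in\mathbb Z^d$ if $V^zA_\omega (V^z)^*=A_{z\omega}$. Here $V^z$ is the magnetic translation: translation by $z$ followed by multiplication by site-dependent scalar phases.

Put $x_d^+=\max(x_d,0)$. Call $A$ *local*, respectively *negligible*, if for every $k$, uniformly in $\omega,x,y$,
$$\|A(x,y)\|\le C_k(1+|x-y|)^{-k},\qquad\text{respectively}\qquad \|A(x,y)\|\le C_k(1+|x-y|+x_d^+)^{-k}.$$
Local families form a $*$-algebra, and negligible ones form a $*$-ideal in it. This follows from
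$$1+|x-y|+x_d^+\le(1+|x-z|+x_d^+)(1+|z-y|),\qquad x_d^+\le y_d^++|x-y|.$$
Both classes are preserved by the commuting derivations
$$\partial_jA=i[A,X_j],\qquad (\partial_jA)(x,y)=i(y_j-x_j)A(x,y).$$

The *bulk algebra* $\mathcal A$ consists of the local families covariant under $\mathbb Z^d$. The *half-space algebra* $\widehat{\mathcal A}$ consists of the local families $A=\Pi A\Pi$, covariant under $\mathbb Z^{d-1}\times\{0\}$, such that $A-a$ is negligible for some $a\in\mathcal A$. Its unit $\Pi$ is written $1$.

We call $a$ the *symbol* of $A$. It is unique, since translating to $x_d\to+\infty$ shows that a negligible element of $\mathcal A$ is zero. The symbol map is a unital $*$-homomorphism commuting with the $\partial_j$. Smoothness of a path in $\widehat{\mathcal A}$ refers to the seminorms given by the best constants $C_k$ for $A$, $a$ and $A-a$.

### Traces

Let $e_d$ be the last basis vector of $\mathbb Z^d$. Define
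$$T(a)=\mathbb E\operatorname{tr}a(0,0),\qquad \tau_L(A)=\sum_{0\le m<L}\mathbb E\operatorname{tr}A(me_d,me_d),\qquad \widetilde T(A)=\lim_{L\to\infty}\tau_L(A).$$
The last series converges absolutely when $A$ has symbol zero. The functionals $T$ and $\widetilde T$ are the traces per unit volume and per unit boundary area of [PS]. Since $(\partial_jA)(x,x)=0$,
$$T\circ\partial_j=0,\qquad \tau_L\circ\partial_j=0. \tag{1}$$

### Hamiltonians

Let $H\in\mathcal A$ and $\widehat H\in\widehat{\mathcal A}$ be self-adjoint. Assume that for some $r\ge1$,
$$H(x,y)=\widehat H(x,y)=0\ \text{ if }|x-y|>r,\qquad \widehat H(x,y)=H(x,y)\ \text{ if }x_d>r. \tag{2}$$
This includes all the models and boundary terms of [PS, §2.4]. Assume also that a bounded open interval $\Delta$ containing the Fermi level $\mu$ is disjoint from the spectrum of every $H_\omega$. (If this holds only almost surely, discard an invariant null set.) Functions of $\widehat H$ are taken on the half-space.

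We use the block matrices
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Z_v=\begin{pmatrix}0&v^*\\v&0\end{pmatrix}.$$

*Class A.* Let $f$ be a smooth real function equal to $0$ below $\Delta$ and to $1$ above it. The Fermi projection and the boundary unitary are
$$p_F=1-f(H),\qquad u_\Delta=e^{2\pi if(\widehat H)}.$$

*Class AIII.* Here $\mu=0$, and $H$ and $\widehat H$ anticommute with $\sigma_3$. Let $g$ be a smooth odd real function equal to $-1$ below $\Delta$ and to $1$ above it. The Fermi unitary $u_F$ and the boundary projection are given by
$$g(H)=Z_{u_F},\qquad p_\Delta=e^{-i\pi g(\widehat H)/2}\,\frac{1+\sigma_3}2\,e^{i\pi g(\widehat H)/2}.$$

Lemma 2 below shows that $p_F,u_F\in\mathcal A$ and $u_\Delta,p_\Delta\in\widehat{\mathcal A}$. The symbol of $u_\Delta$ is $1$, and that of $p_\Delta$ is $p_\infty=(1-\sigma_3)/2$.

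### Chern numbers

Fix an ordered list $I=(i_1,\dots,i_n)$ of distinct indices in $\{1,\dots,d-1\}$, possibly empty. Put $I'=(i_1,\dots,i_n,d)$. Let $\varepsilon_0,\dots,\varepsilon_{n+1}$ generate an exterior algebra and commute with all operators. Set
$$\delta=\sum_{j=1}^n\varepsilon_j\partial_{i_j},\qquad \delta'=\delta+\varepsilon_{n+1}\partial_d .$$
These square to zero and obey the graded Leibniz rule. A trace applied to a form $\varepsilon_j\varepsilon_{j+1}\cdots\varepsilon_l\,A$ means that trace applied to $A$. For example,
$$T(a_0\,\delta a_1\cdots\delta a_n)=\sum_{\rho}\operatorname{sgn}(\rho)\,T\big(a_0\,\partial_{i_{\rho(1)}}a_1\cdots\partial_{i_{\rho(n)}}a_n\big).$$

Let
$$\Lambda_{2k}=\frac{(2\pi i)^k}{k!},\qquad \Lambda_{2k+1}=\frac{i(i\pi)^k}{(2k+1)!!}.$$
The invariants of [PS, §§5.2–5.3] are, for $n$ odd,
$$\begin{aligned}
\mathrm{Ch}_{I'}(p_F)&=\Lambda_{n+1}\,T\big(p_F(\delta'p_F)^{n+1}\big),\\
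\widetilde{\mathrm{Ch}}_I(u_\Delta)&=\Lambda_n\,\widetilde T\big((u_\Delta^*-1)\,\delta u_\Delta\,(\delta u_\Delta^*\,\delta u_\Delta)^{(n-1)/2}\big),
\end{aligned}$$
and for $n$ even,
$$\begin{aligned}
\mathrm{Ch}_{I'}(u_F)&=\Lambda_{n+1}\,T\big((u_F^*-1)\,\delta'u_F\,(\delta'u_F^*\,\delta'u_F)^{n/2}\big),\\
\widetilde{\mathrm{Ch}}_I(p_\Delta)&=\Lambda_n\,\widetilde T\big((p_\Delta-p_\infty)(\delta p_\Delta)^n\big).
\end{aligned}$$
By (1), the subtracted constants $1$ and $p_\infty$ do not affect the values, except that $p_\infty$ is needed when $n=0$.

**Theorem 1.**

1. In class A, for $n$ odd, $\ \mathrm{Ch}_{I'}(p_F)=\widetilde{\mathrm{Ch}}_I(u_\Delta)$.
2. In class AIII, for $n$ even, $\ \mathrm{Ch}_{I'}(u_F)=-\widetilde{\mathrm{Ch}}_I(p_\Delta)$.

## 3. Two lemmas on matrix elements

**Lemma 2.** For smooth $\varphi:\mathbb R\to\mathbb C$, we have $\varphi(H)\in\mathcal A$, and $\varphi(\widehat H)\in\widehat{\mathcal A}$ with symbol $\varphi(H)$. A smooth family $\varphi_t$ gives a smooth path $\varphi_t(\widehat H)$.

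*Proof.* Let $M$ bound the norms of $H$ and $\widehat H$. Truncate the cosine series of $\varphi(M\cos\theta)$ at order $m$. Since $\cos j\theta$ is a polynomial of degree $j$ in $\cos\theta$, this gives a polynomial $P_m$ of degree at most $m$ with
$$\sup_{[-M,M]}|\varphi-P_m|\le C_k(1+m)^{-k}\,\|\varphi\|_{C^{k+1}[-M,M]}\qquad(k\ge1).$$
By (2), the matrix elements $P_m(H)(x,y)$ and $P_m(\widehat H)(x,y)$ vanish if $|x-y|>mr$, and they agree if $x_d>mr$.

Taking the largest $m$ with $mr<|x-y|$ proves locality. Taking the largest $m$ with $mr<\max(|x-y|,x_d)$ proves that $\varphi(\widehat H)-\varphi(H)$ is negligible. If no such $m\ge0$ exists, use the bound $\sup_{[-M,M]}|\varphi|$.

Covariance and measurability pass to the limit from $P_m$. The estimates show that the linear map $\varphi\mapsto\varphi(\widehat H)$ is continuous, which gives the last claim. ∎

**Lemma 3.** The functional $T$ is a trace on $\mathcal A$. If $A,B\in\widehat{\mathcal A}$ have symbols $a,b$, then
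$$\lim_{L\to\infty}\tau_L([A,B])=i\,T(a\,\partial_db).$$
Moreover, $\tau_L([A,B])$ is bounded uniformly in $L$ in terms of the locality constants of $A$ and $B$.

*Proof.* For a site $x$ with $x_d=m$, put
$$c_m(y)=\mathbb E\operatorname{tr}A(x,x+y)B(x+y,x),\qquad c(y)=\mathbb E\operatorname{tr}a(x,x+y)b(x+y,x).$$
The magnetic phases cancel in these products. By covariance, $c_m(y)$ depends on $x$ only through $m$, and $c(y)$ does not depend on $x$. Also $c_m=0$ for $m<0$, $\ |c_m(y)|\le C(1+|y|)^{-d-2}$, and $c_m(y)\to c(y)$ as $m\to\infty$.

Cyclicity of the matrix trace gives
$$\mathbb E\operatorname{tr}(AB)(x,x)=\sum_yc_m(y),\qquad \mathbb E\operatorname{tr}(BA)(x,x)=\sum_yc_{m-y_d}(y).$$
The same formulas for $a,b$ give $T(ab)=\sum_yc(y)=T(ba)$. For $A,B$ they give
$$\tau_L([A,B])=\sum_y\Big(\sum_{m<L}c_m(y)-\sum_{m<L-y_d}c_m(y)\Big).$$
All but $|y_d|$ terms in the bracket cancel. The bracket is therefore bounded by $C(1+|y|)^{-d-1}$ and tends to $y_d\,c(y)$. By dominated convergence the limit is $\sum_yy_d\,c(y)$. This equals $iT(a\,\partial_db)$, because $(\partial_db)(y,0)=-iy_d\,b(y,0)$. ∎

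## 4. The identity

Put $W=\int_0^\pi\sin^{n+1}t\,dt$. A *constant* is a non-random matrix acting on the fibre, the same at every site.

**Proposition 4.** Let $S_t$, $0\le t\le\pi$, be a smooth path in $\widehat{\mathcal A}$, and let $\Gamma$ be a constant, with
$$S_t^2=1,\qquad \Gamma S_t=(-1)^nS_t\Gamma .$$
Suppose the symbol of $S_t$ is $Je^{itQ}$, where $J$ is a constant, $Q\in\mathcal A$, $J^2=Q^2=1$ and $JQ=-QJ$. Then
$$\lim_{L\to\infty}\Big[\tau_L\big(\Gamma S_t(\delta S_t)^n\big)\Big]_{t=0}^{t=\pi}=\frac{(-1)^nW}{2}\;T\big(\Gamma Q\,(iJ\,\delta'Q)^{n+1}\big). \tag{3}$$

*Proof.* Let $D=\varepsilon_0\partial_t+\delta$ and $\eta=\Gamma(DS)^{n+1}$.

*Step 1: $\eta$ is exact.* We have $\eta=D\big(\Gamma S(DS)^n\big)$. Write $\Gamma S(DS)^n=\Gamma S(\delta S)^n+\varepsilon_0\beta$, where $\beta$ does not contain $\varepsilon_0$. Then
$$\eta=\varepsilon_0\,\partial_t\big(\Gamma S(\delta S)^n\big)-\varepsilon_0\,\delta\beta .$$
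By (1), $\tau_L$ kills the last term. This gives Stokes' formula
$$\Big[\tau_L\big(\Gamma S(\delta S)^n\big)\Big]_0^\pi=\int_0^\pi\tau_L(\eta)\,dt. \tag{4}$$

*Step 2: $\eta$ is a commutator.* Differentiating $S^2=1$ shows that $S$ anticommutes with $DS$. Hence $S\eta=(-1)^n(-1)^{n+1}\eta S=-\eta S$, so
$$\eta=\tfrac12[\eta S,S].$$
Let $s$ be the symbol of $S$. Lemma 3 gives, with a bound uniform in $L$ and $t$,
$$\tau_L(\eta)\longrightarrow\tfrac i2\,T\big(\Gamma(Ds)^{n+1}s\,\partial_ds\big). \tag{5}$$

*Step 3: the symbol is a rotation.* Put $R=iJQ$. Then $R^2=1$, $JR=-RJ$, and
$$s=J\cos t+R\sin t,\qquad \dot s=-J\sin t+R\cos t,$$
$$\dot s\,s=RJ=-iQ,\qquad \partial_js=\sin t\;\partial_jR .$$
Both $J$ and $R$ anticommute with every $\partial_jR$, and hence so do $s$ and $\dot s$. The one-forms $\varepsilon_0\dot s$ and $\delta s$ therefore commute, which gives
$$(Ds)^{n+1}=(n+1)\,\varepsilon_0\,\dot s\,(\delta s)^n.$$
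After moving $s$ past $(\delta s)^n$, the limit in (5) becomes
$$\frac{(-1)^n}2\,\sin^{n+1}t\;\cdot(n+1)\,T\big(\Gamma Q\,(\delta R)^n\,\partial_dR\big). \tag{6}$$

Now $Q=iRJ$ commutes with $\partial_jR$. Also $\Gamma R=(-1)^nR\Gamma$, since $R$ is the symbol of $S_{\pi/2}$. Moving a factor $\partial_jR$ around the trace and past $\Gamma Q$ thus costs $(-1)^n$, which is the sign of a cyclic permutation of $n+1$ objects. So the $n+1$ possible positions of $\partial_dR$ in $(\delta'R)^{n+1}$ contribute equally:
$$(n+1)\,T\big(\Gamma Q(\delta R)^n\partial_dR\big)=T\big(\Gamma Q(\delta'R)^{n+1}\big).$$
Insert this in (6) and let $L\to\infty$ in (4). Dominated convergence gives (3). ∎

## 5. Proof of Theorem 1

It remains to substitute into (3). We record three elementary identities.

First, $JQ=-QJ$ gives
$$(iJ\,\delta'Q)^2=(\delta'Q)^2. \tag{7}$$

Second, for a unitary $v$ put $w=v^*\delta v\,(\delta v^*\delta v)^k$. Multiplying blocks and using $\delta v^*=-v^*(\delta v)v^*$ gives
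$$\sigma_3Z_v(\delta Z_v)^{2k+1}=\operatorname{diag}(w,\;vwv^*). \tag{8}$$
The same holds with $\delta'$ in place of $\delta$.

Third, Wallis' integral is $W=\pi(2k-1)!!/(2^kk!)$ for $n=2k-1$, and $W=2^{k+1}k!/(2k+1)!!$ for $n=2k$. Hence
$$\Lambda_{n+1}=2^{n+1}W\Lambda_n\quad(n\text{ odd}),\qquad 2^{n+1}\Lambda_{n+1}=iW\Lambda_n\quad(n\text{ even}). \tag{9}$$

**Class A.** Let $F=2f(\widehat H)-1$, whose symbol is $q=1-2p_F$. By Lemma 2, Proposition 4 applies to
$$S_t=Z_{\exp(itF)},\qquad \Gamma=\sigma_3,\qquad J=\sigma_1,\qquad Q=\operatorname{diag}(q,-q).$$
Here $S_0$ is constant and $S_\pi=-Z_{u_\Delta}$. The sign of $S_\pi$ drops out of (3) because $n+1$ is even.

Use (8) with $v=u_\Delta$. Since $w$ has symbol zero, Lemma 3 applied to $[vw,v^*]$ gives $\widetilde T(vwv^*)=\widetilde T(w)$. So the left side of (3) is $2\,\widetilde{\mathrm{Ch}}_I(u_\Delta)/\Lambda_n$. By (7), (1) and (9), the right side is
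$$-W\,T\big(q(\delta'q)^{n+1}\big)=2^{n+2}W\,T\big(p_F(\delta'p_F)^{n+1}\big)=2\,\mathrm{Ch}_{I'}(p_F)/\Lambda_n .$$
This proves part 1.

**Class AIII.** Since $g$ is odd, $g(\widehat H)$ anticommutes with $\sigma_3$. By Lemma 2, Proposition 4 applies to
$$S_t=\sigma_3e^{itg(\widehat H)},\qquad \Gamma=1,\qquad J=\sigma_3,\qquad Q=Z_{u_F}.$$
Here $S_0=\sigma_3$ and $S_\pi=2p_\Delta-1=2(p_\Delta-p_\infty)-\sigma_3$.

We have $\tau_L(\sigma_3(\delta S_t)^n)=0$, by (1) if $n>0$ and by $\operatorname{tr}\sigma_3=0$ if $n=0$. So the left side of (3) is $2^{n+1}\,\widetilde{\mathrm{Ch}}_I(p_\Delta)/\Lambda_n$. By (7), (8) and (9), the right side is
$$-\frac{iW}2\,T\big(\sigma_3Q(\delta'Q)^{n+1}\big)=-\frac{iW}{\Lambda_{n+1}}\,\mathrm{Ch}_{I'}(u_F)=-2^{n+1}\,\mathrm{Ch}_{I'}(u_F)/\Lambda_n .$$
This proves part 2. ∎

## 6. The K-theoretic form

In [PS], Theorem 1 is deduced from a statement about all K-classes. That statement follows in turn from Theorem 1, using only the definitions needed to formulate it.

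Let $0\to\mathcal E_d\to\widehat{\mathcal A}_d\to\mathcal A_d\to0$ be the extension of C\*-algebras in [PS]. Finite-range families are dense in these algebras, and the quotient map extends our symbol map. Connes' pairings [Co] are homomorphisms $\mathrm{Ch}_{I'}$ on $K_*(\mathcal A_d)$ and $\widetilde{\mathrm{Ch}}_I$ on $K_*(\mathcal E_d)$. They are defined by evaluating the formulas of Section 2 on any representative with rapidly decaying matrix elements.

In the conventions of [PS], the connecting maps are
$$\operatorname{Exp}[e]=[\exp(-2\pi i\hat e)],\qquad \operatorname{Ind}[v]=[U\operatorname{diag}(1,0)U^*]-[\operatorname{diag}(1,0)].$$
Here $\hat e$ is any self-adjoint lift of the projection $e$, and $U$ is any unitary lift of $\operatorname{diag}(v,v^*)$.

**Corollary 5.** For $n$ odd, $\mathrm{Ch}_{I'}=\widetilde{\mathrm{Ch}}_I\circ\operatorname{Exp}$ on $K_0(\mathcal A_d)$. For $n$ even, $\mathrm{Ch}_{I'}=-\widetilde{\mathrm{Ch}}_I\circ\operatorname{Ind}$ on $K_1(\mathcal A_d)$.

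*Proof.* The group $K_0(\mathcal A_d)$ is generated by classes of projections $e$. Choose a self-adjoint finite-range $H$ with $\|H-(1-2e)\|<1$, and put $\widehat H=\Pi H\Pi$ and $\mu=0$. The segment from $1-2e$ to $H$ consists of invertible self-adjoint elements, so $[e]=[p_F]$. The lift $1-f(\widehat H)$ of $p_F$ gives $\operatorname{Exp}[e]=[u_\Delta]$. Apply part 1 of Theorem 1.

For a unitary $v$, choose a finite-range $a$ with $\|a-v\|<1$, and put $H=Z_a$ and $\widehat H=\Pi H\Pi$. Then $H$ is invertible and $u_F=a|a|^{-1}$ is homotopic to $v$. The unitary $U=i\sigma_1e^{-i\pi g(\widehat H)/2}$ has symbol $\sigma_1Z_{u_F}=\operatorname{diag}(u_F,u_F^*)$. Hence
$$\operatorname{Ind}[v]=[\sigma_1p_\Delta\sigma_1]-[\sigma_1p_\infty\sigma_1]=[p_\Delta]-[p_\infty].$$
Apply part 2 of Theorem 1. ∎

The same two lifts work for any Hamiltonian over $\widehat{\mathcal A}_d$ with a bulk gap, and for continuous $f$ and $g$. So Theorem 1 also holds in that generality, with the invariants read as pairings.

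## References

- [BKR] C. Bourne, J. Kellendonk, A. Rennie, *The K-theoretic bulk–edge correspondence for topological insulators*, Ann. Henri Poincaré 18 (2017).
- [Co] A. Connes, *Non-commutative differential geometry*, Publ. Math. IHÉS 62 (1985).
- [DMS] S. Demko, W. F. Moss, P. W. Smith, *Decay rates for inverses of band matrices*, Math. Comp. 43 (1984).
- [DZ] A. Drouot, X. Zhu, *The bulk-edge correspondence for curved interfaces*, arXiv:2408.07950.
- [EG] P. Elbau, G. M. Graf, *Equality of bulk and edge Hall conductance revisited*, Comm. Math. Phys. 229 (2002).
- [GS] G. M. Graf, J. Shapiro, *The bulk-edge correspondence for disordered chiral chains*, Comm. Math. Phys. 363 (2018).
- [Ha] Y. Hatsugai, *Chern number and edge states in the integer quantum Hall effect*, Phys. Rev. Lett. 71 (1993).
- [HH] J. W. Helton, R. Howe, *Integral operators: commutators, traces, index and homology*, in Lecture Notes in Math. 345, Springer, 1973.
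- [Ke] J. Kellendonk, *Cyclic cohomology for graded $C^{*,r}$-algebras and its pairings with van Daele K-theory*, arXiv:1607.08465.
- [KRS] J. Kellendonk, T. Richter, H. Schulz-Baldes, *Edge current channels and Chern numbers in the integer quantum Hall effect*, Rev. Math. Phys. 14 (2002).
- [KS] J. Kellendonk, H. Schulz-Baldes, *Boundary maps for C\*-crossed products with $\mathbb R$ with an application to the quantum Hall effect*, arXiv:math-ph/0405022.
- [Ku] Y. Kubota, *Controlled topological phases and bulk-edge correspondence*, Comm. Math. Phys. 349 (2017).
- [LMP] M. Lesch, H. Moscovici, M. Pflaum, *Relative pairing in cyclic cohomology and divisor flows*, arXiv:math/0603500.
- [Me] R. B. Melrose, *The Atiyah–Patodi–Singer Index Theorem*, A K Peters, 1993.
- [MP] H. Moriyoshi, P. Piazza, *Eta cocycles, relative pairings and the Godbillon-Vey index theorem*, arXiv:1102.2876.
- [MS] A. Martinian, T. Stoiber, *Kubo formulas and bulk-edge correspondence for curved boundaries*, arXiv:2608.29524.
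- [PS] E. Prodan, H. Schulz-Baldes, *Bulk and Boundary Invariants for Complex Topological Insulators: From K-Theory to Physics*, Springer, 2016; arXiv:1510.08744.
- [SS] H. Schulz-Baldes, T. Stoiber, *Harmonic analysis in operator algebras and its applications to index theory and topological solid state systems*, arXiv:2206.07781.
- [vD] A. van Daele, *K-theory for graded Banach algebras I*, Quart. J. Math. Oxford 39 (1988); *II*, Pacific J. Math. 134 (1988).
- [ZW] Z. Zhou, L.-L. Wan, *Proof of bulk-edge correspondence for band topology by Toeplitz algebra*, arXiv:2410.19539.
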